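\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\RM}{\mathsf{RM}}
\newcommand{\GGM}{\mathsf{GGM}}
\newcommand{\R}{\mathrel{\mathscr R}}
\newcommand{\eL}{\mathrel{\mathscr L}}
\newcommand{\HH}{\mathrel{\mathscr H}}
\DeclareMathOperator{\dom}{dom}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\title[The minimal faithful degree beyond Rhodes semisimplicity]{On the minimal faithful degree of finite semigroups beyond the Rhodes semisimple case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the minimal degree of a faithful action by partial maps for every finite semigroup that acts faithfully on a disjoint union of transitive sets. This extends the theorem of Margolis and Steinberg on Rhodes semisimple semigroups. For right generalized inverse semigroups, and for all simple and $0$-simple semigroups, we give formulas in terms of permutation representations of maximal subgroups. We then determine how far such formulas can go. On a class of regular semigroups closed under the usual operations, the degree is computable in quasi-polynomial time if all members are simple or all are right generalized inverse, and is NP-hard to compute otherwise. There is a similar dichotomy for all pseudovarieties of monoids. The problem is NP-hard even for aperiodic semigroups whose Rhodes radical identifies just two elements, and it is NP-hard to approximate the degree of a band $S$ within a factor $|S|^{1-\varepsilon}$.
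\end{abstract}

\maketitle

\section{Introduction}

Throughout, semigroups and the sets they act on are finite, and actions are written on the right. Let $m(S)$ be the least $n\geq 0$ such that the semigroup $S$ acts faithfully on $n$ points by partial maps, and let $\mu(S)$ be the corresponding number for total maps. Adjoining a sink shows that $m(S)\leq\mu(S)\leq m(S)+1$, and Cayley's theorem gives $\mu(S)\leq |S|+1$.

The study of these degrees for groups goes back to Johnson~\cite{Johnson} and is far from complete. For semigroups, the aim has therefore been to reduce the problem to one about maximal subgroups. Easdown~\cite{Easdown88} treated semilattices of groups and Schein~\cite{Schein} treated inverse semigroups. The most general result of this kind known to us is due to Margolis and Steinberg~\cite{MS}. They call $S$ \emph{Rhodes semisimple} if it has a faithful completely reducible complex representation. For such $S$ they prove that $m(S)=\sum_J d_J$, where $J$ ranges over certain regular $\mathscr J$-classes and $d_J$ is a minimum over permutation representations of the maximal subgroup of $J$.

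Outside this class, the known results concern particular families. Left and right zero semigroups are handled in~\cite{Easdown92,GM}. Cameron, East, FitzGerald, Mitchell, Pebody and Quinn-Gregson~\cite{CEF} found the degrees of rectangular bands, rectangular groups and null semigroups. Cirpons, East and Mitchell~\cite{CEM} found those of the main diagram monoids.

An action is \emph{semisimple} if it is a disjoint union of transitive actions. Margolis and Steinberg showed that a semigroup with a faithful semisimple action has one of minimal degree, but their formula needs the stronger hypothesis of Rhodes semisimplicity. Theorem~\ref{t:main} gives a formula $m(S)=\sum_J\delta_J$ for every semigroup with a faithful semisimple action. The new requirement is to separate certain pairs of $\mathscr R$-equivalent idempotents, which we call critical. A Rhodes semisimple semigroup has no such pairs, and then $\delta_J=d_J$.

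For right generalized inverse semigroups we evaluate $\delta_J$ in terms of the same group invariant that occurs in Schein's theorem (Theorem~\ref{t:rgi}). We also compute the degree of every simple or $0$-simple semigroup, whether or not it has a faithful semisimple action (Theorem~\ref{t:rees}). This covers both the rectangular groups of~\cite{CEF} and the Rees matrix semigroups of~\cite{MS}.

The statement one would most like is the theorem of Margolis and Steinberg with no hypothesis: that $m(S)$ is always a sum of contributions of $\mathscr J$-classes, and that it reduces to questions about maximal subgroups. We show that the first assertion fails already for left normal bands (Corollary~\ref{c:nonlocal}). The second, understood as an efficient reduction, fails unless $\mathrm P=\mathrm{NP}$. It does so as soon as the Rhodes radical identifies two elements (Theorem~\ref{t:onepair}). Moreover, unless $\mathrm P=\mathrm{NP}$, no polynomial time algorithm approximates $m(S)$ within a factor $|S|^{1-\varepsilon}$ (Theorem~\ref{t:approx}), so the exponent supplied by Cayley's theorem is optimal. Finally, Theorem~\ref{t:dichotomy} locates the boundary exactly, both for classes of regular semigroups closed under the usual operations and for pseudovarieties of monoids. Either one of our two explicit formulas applies to the whole class, or the problem is NP-hard on it. We do not classify arbitrary pseudovarieties of semigroups, and our formulas do not cover the monoids of~\cite{CEM}.

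Section~\ref{s:semisimple} deals with semisimple actions, Section~\ref{s:rees} with simple and $0$-simple semigroups, and Section~\ref{s:general} with the general problem. An appendix collects the background that we need on semigroups and on graph colouring.

\section{Semigroups with a faithful semisimple action}\label{s:semisimple}

We use the framework of~\cite{MS}. A \emph{partial $S$-set} is a set with an action of $S$ by partial maps. An equation between partially defined expressions means that both are undefined or that they have the same value. A \emph{congruence} on a partial $S$-set is an equivalence relation such that, whenever $\alpha,\beta$ are related and $s\in S$, the points $\alpha s,\beta s$ are both undefined or are related. A nonempty partial $S$-set $\Omega$ is \emph{transitive} if $\alpha S=\Omega$ for all $\alpha\in\Omega$.

For each regular $\mathscr J$-class $J$, fix an idempotent $e_J\in J$, with maximal subgroup $G_J$ and $\mathscr R$-class $R_J$. Right multiplication, left undefined when the product is not in $R_J$, makes $R_J$ a transitive partial $S$-set. Write $s\equiv_{\RM,J}t$ if $s$ and $t$ act alike on $R_J$. Equivalently, for each $x\in J$, either $xs=xt$ or neither product is in $J$. Write $s\equiv_Jt$ if, for all $x,y\in J$, either $xsy=xty$ or neither product is in $J$. Intersecting over all regular $J$ gives congruences ${\equiv_\RM}\subseteq{\equiv_\GGM}$, respectively. The latter is the \emph{Rhodes radical}, and it is trivial exactly when $S$ is Rhodes semisimple.

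Let $\equiv_{<J}$ be the intersection of the congruences $\equiv_{\RM,J'}$ over regular $J'<J$. The class $J$ is \emph{$\RM$-irreducible} if ${\equiv_{<J}}\nsubseteq{\equiv_{\RM,J}}$. Put $M_J=\{g\in G_J\mid g\equiv_{<J}e_J\}$.

For a $G_J$-set $X$, let $X\otimes R_J$ be the quotient of $X\times R_J$ by the relations $xg\otimes r=x\otimes gr$ for $g\in G_J$, with action $(x\otimes r)s=x\otimes rs$. Its \emph{Green's congruence} is given by $\alpha\sim\beta$ if $\alpha se_J=\beta se_J$ for all $s\in S$.

The following is contained in Lemma~2.1, Corollary~2.3 and the paragraph after it, and Propositions~2.6 and~2.7 of~\cite{MS}.

\begin{Prop}[Margolis and Steinberg]\label{p:MS}
Let $S$ be a semigroup.
\begin{enumerate}
\item A transitive partial $S$-set $\Omega$ has an \emph{apex}: a regular $\mathscr J$-class $J$ such that $\Omega s\neq\emptyset$ if and only if $J\subseteq S^1sS^1$. Elements related by $\equiv_{\RM,J}$ act alike on $\Omega$.
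\item $S$ has a faithful semisimple action if and only if $\equiv_\RM$ is trivial. It then has one of degree $m(S)$.
\item If $\Omega$ is a disjoint union of transitive sets with apex $J$, then $\Omega\cong(\Omega e_J\otimes R_J)/\theta$ for some congruence $\theta\subseteq{\sim}$.
\end{enumerate}
\end{Prop}

Conversely, let $X$ be any $G_J$-set and $\theta\subseteq{\sim}$ a congruence. The orbits of $X$ split $X\otimes R_J$ into transitive sets with apex $J$. The relation $\sim$ keeps these apart and is trivial on $X\otimes e_J$. Hence $\Omega=(X\otimes R_J)/\theta$ is a disjoint union of transitive sets with apex $J$, and $\Omega e_J\cong X$.

If $\Omega$ is semisimple, $\Omega_J$ denotes the union of its transitive constituents with apex $J$. The next observation is implicit in~\cite{MS}.

\begin{Lemma}\label{l:local}
Let $J$ be regular and let $s,t\in S^1JS^1$ satisfy $s\equiv_{<J}t$. Then $s\equiv_{\RM,J'}t$ for every regular $J'\neq J$. If neither $s$ nor $t$ is in $J$, then $s\equiv_\RM t$.
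\end{Lemma}
\begin{proof}
The hypothesis covers $J'<J$. If $J'\nleq J$, both elements act as the empty map on $R_{J'}$. This also holds for $J'=J$ when $s,t\notin J$.
\end{proof}

A \emph{critical pair} in $J$ is a pair of distinct $\mathscr R$-equivalent idempotents $e,f\in J$ such that
\[e\equiv_{<J}f\qquad\text{and}\qquad ex=fx\ \text{ for all }x\in J.\]
Since $ee\neq ef$, we have $e\not\equiv_{\RM,J}f$, so $J$ is $\RM$-irreducible. On the other hand $e\equiv_Jf$, and so $e\equiv_\GGM f$ by Lemma~\ref{l:local}. In particular, a Rhodes semisimple semigroup has no critical pairs. The next theorem shows that critical pairs are all that must be added to the faithfulness criterion of~\cite[Theorem~2.5]{MS}.

\begin{Thm}\label{t:criterion}
Suppose that $\equiv_\RM$ is trivial on $S$. A semisimple partial $S$-set $\Omega$ is faithful if and only if the following hold for every $\RM$-irreducible class $J$:
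\begin{enumerate}
\item $\Omega_J$ is nonempty;
\item $M_J$ acts faithfully on $\Omega_Je_J$;
\item the two members of each critical pair in $J$ act differently on $\Omega_J$.
\end{enumerate}
\end{Thm}
\begin{proof}
Suppose that $\Omega$ is faithful and that $J$ is $\RM$-irreducible. By Lemma~\ref{l:local} and Proposition~\ref{p:MS}(1), distinct elements of $S^1JS^1$ related by $\equiv_{<J}$ must act differently on $\Omega_J$. This gives (2) and (3). By irreducibility there are $s\equiv_{<J}t$ and $x\in J$ with $xs\neq xt$, and the pair $xs,xt$ gives (1).

Now assume the conditions, and suppose that distinct elements $s,t$ act alike on $\Omega$. Choose a minimal regular class $J$ with $s\not\equiv_{\RM,J}t$. Then $s\equiv_{<J}t$, so $J$ is $\RM$-irreducible. Write $a\approx b$ if $a\equiv_{<J}b$ and $a,b$ act alike on $\Omega$. This is a congruence on $S$. We claim that, for $a\approx b$ in $S^1JS^1$:
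\begin{itemize}
\item[(a)] either $a=b$ or both elements lie in $J$;
\item[(b)] if $a,b\in J$ and $a\HH b$, then $a=b$.
\end{itemize}
By (1), an element of $S^1JS^1$ lies in $J$ exactly when it is defined somewhere on $\Omega_J$. So both or neither of $a,b$ lie in $J$, and Lemma~\ref{l:local} gives (a). For (b), Green's lemma provides $u,v\in S^1$ such that $y\mapsto uyv$ is a bijection $H_a\to G_J$ taking $a$ to $e_J$. Then $ubv\approx e_J$, so $ubv=e_J$ by (2), and $b=a$.

After possibly exchanging $s$ and $t$, there is $x\in J$ such that $a=xs$ lies in $J$ and differs from $b=xt$. By (a) we have $b\in J$, and so $a\R x\R b$ by stability. Choose an idempotent $e\eL a$ and $u\in S^1$ with $ua=e$. Left multiplication by $u$ is a bijection $R_a\to R_e$. Thus $f=ub$ satisfies $f\R e$, $f\neq e$ and $f\approx e$.

The idempotent power $f^\omega$ of $f$ satisfies $f^\omega\approx e\approx f$. It lies in $J$ by (a), so $f^\omega\HH f$ by stability, and $f^\omega=f$ by (b). Hence $f$ is idempotent. For $y\in J$ we have $ey\approx fy$. If both products lie in $J$, then they are $\mathscr H$-equivalent by stability. So (a) and (b) give $ey=fy$ in all cases. Therefore $e,f$ is a critical pair whose members act alike on $\Omega$, contradicting (3).
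\end{proof}

For an $\RM$-irreducible class $J$, define
\[\delta_J=\min_{X,\theta}\,\bigl|(X\otimes R_J)/\theta\bigr|.\]
Here $X$ ranges over the nonempty $G_J$-sets on which $M_J$ acts faithfully, and $\theta\subseteq{\sim}$ ranges over the congruences such that the members of each critical pair in $J$ act differently on the quotient. The choice $X=G_J$ with $\theta$ trivial is allowed, so only sets with $|X|\leq|R_J|$ need be considered.

\begin{Thm}\label{t:main}
If $S$ has a faithful semisimple action, then $m(S)=\sum_J\delta_J$, where $J$ ranges over the $\RM$-irreducible regular $\mathscr J$-classes.
\end{Thm}
\begin{proof}
By Proposition~\ref{p:MS}(2), we need only minimize over faithful semisimple actions. Theorem~\ref{t:criterion} constrains each $\Omega_J$ separately, and imposes nothing unless $J$ is $\RM$-irreducible. In that case Proposition~\ref{p:MS}(3) and its converse show that the smallest admissible $\Omega_J$ has $\delta_J$ points.
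\end{proof}

If $J$ has no critical pair, then $\theta={\sim}$ is optimal and repeated orbits of $X$ may be discarded. Then $\delta_J$ is the number $d_J$ of~\cite{MS}, and so Theorem~\ref{t:main} contains~\cite[Theorem~2.8]{MS}. It also gives a lower bound with no hypothesis.

\begin{Cor}
For every semigroup $S$, Theorem~\ref{t:main} applies to $S/{\equiv_\RM}$, and $m(S)\geq m(S/{\equiv_\RM})$.
\end{Cor}
\begin{proof}
We argue as in~\cite[Proposition~2.2]{MS}. Let $\Omega$ be faithful. Restrict the action to each class of mutually accessible points, and let $\Omega'$ be the disjoint union of those classes that become transitive. Elements related by $\equiv_\RM$ act alike on $\Omega'$. If $s\not\equiv_\RM t$, then, up to symmetry, there is $x\in S$ with $x\R xs\neq xt$. Choose $\alpha$ with $\alpha xs\neq\alpha xt$. Then $\alpha x$ and $\alpha xs$ are defined and mutually accessible, so $s,t$ act differently on $\Omega'$. Thus $\Omega'$ is a faithful semisimple partial $S/{\equiv_\RM}$-set.
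\end{proof}

We next evaluate $\delta_J$ for a class in which critical pairs are plentiful. A regular semigroup is \emph{right generalized inverse} if $efg=feg$ for all idempotents $e,f,g$. Inverse semigroups, right groups and right normal bands are examples.

\begin{Lemma}\label{l:rgi}
Let $S$ be right generalized inverse. Then each $\mathscr L$-class has exactly one idempotent, $\mathscr R$-equivalent idempotents $e,f$ satisfy $es=fs$ for all $s\in S$, and $\equiv_\RM$ is trivial.
\end{Lemma}
\begin{proof}
Taking $g=f$ shows that $ef=fef$ for all idempotents $e,f$. If $e\eL f$, this reads $e=f$. If $e\R f$ and $s\in S$, choose an idempotent $g$ with $gs=s$. Then $es=fegs=efgs=fs$.

Suppose that $s\equiv_\RM t$ and let $s'$ be an inverse of $s$. Since $s'$ and $s's$ lie in one regular $\mathscr J$-class, $s't=s's$. Hence $s=ss't$, and by symmetry $s\eL t$. Also $ts'ts'=ts'ss'=ts'$. So $ts'$ is an idempotent $\mathscr L$-equivalent to $ss'$, whence $ts'=ss'$ and $t=ts's=s$.
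\end{proof}

Let $n_J$ be the least size of a nonempty $G_J$-set on which $M_J$ acts faithfully. For an $\mathscr R$-class $R\subseteq J$, let $E(R)$ be its set of idempotents, and let $q_R$ be the largest size of a class of $\equiv_{<J}$ on $E(R)$. Put
\[\sigma(n,q)=\min\{k_1+\dots+k_n\mid k_i\in\mathbb Z_{\geq1},\ k_1\cdots k_n\geq q\}.\]
The minimum is attained with the $k_i$ differing by at most one.

\begin{Thm}\label{t:rgi}
If $S$ is right generalized inverse, then
\[m(S)=\sum_J\ \min_{n\geq n_J}\ \sum_{R\subseteq J}\sigma(n,q_R),\]
where $J$ ranges over the $\RM$-irreducible classes and $R$ over the $\mathscr R$-classes in $J$.
\end{Thm}
\begin{proof}
By Lemma~\ref{l:rgi}, Theorem~\ref{t:main} applies, and two distinct members of $E(R)$ form a critical pair exactly when they are related by $\equiv_{<J}$. Fix $J$, and choose $e_R\in E(R)$ for each $R\subseteq J$.

Let $\Omega=(X\otimes R_J)/\theta$ attain $\delta_J$ and put $n=|X|\geq n_J$. Every idempotent of $J$ has rank $n$ on $\Omega$. The sets $\Omega_R=\bigcup_{f\in E(R)}\Omega f$ are pairwise disjoint. Indeed, if idempotents $f,g\in J$ fix a common point, then $fg=gfg$ lies in $J$, and stability gives $f\R fg\R g$. The map $\Omega_R\to\Omega e_R$ given by $\alpha\mapsto\alpha e_R$ has $n$ fibres, say of sizes $k_1,\dots,k_n$. Each $\Omega f$ with $f\in E(R)$ is a transversal of these fibres. Two members of $E(R)$ with the same image act alike, so there are at least $q_R$ different transversals. Hence $k_1\cdots k_n\geq q_R$, and $|\Omega|\geq\sum_R\sigma(n,q_R)$.

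Conversely, let $n\geq n_J$. Adding fixed points if necessary, take a $G_J$-set $X$ of size $n$ on which $M_J$ acts faithfully, and put $\Lambda=X\otimes R_J$. For an idempotent $f\in J$, we have $x\otimes r\in\Lambda f$ if and only if $r\eL f$. So the sets $\Lambda f$ partition $\Lambda$, and each has $n$ points. For each $R$, choose positive integers $k_\beta$, indexed by $\beta\in\Lambda e_R$, with sum $\sigma(n,q_R)$ and product at least $q_R$. Then choose a map $f\mapsto h_f$ from $E(R)$ to $\prod_\beta\{1,\dots,k_\beta\}$ that is injective on each class of $\equiv_{<J}$. Let $\theta$ be the kernel of the map
\[\alpha\longmapsto\bigl(\alpha e_R,\,h_f(\alpha e_R)\bigr)\qquad(\alpha\in\Lambda f,\ f\in E(R)).\]
For such $\alpha$ we have $\alpha s=\alpha fs=\alpha e_Rs$ for all $s\in S$. Thus $\theta$-related points have the same image under every $s$, so $\theta$ is a congruence contained in $\sim$. It has at most $\sum_R\sigma(n,q_R)$ classes. If $f,g\in E(R)$ form a critical pair, then $h_f(\beta)\neq h_g(\beta)$ for some $\beta$, and $\theta$ separates $\beta f$ from $\beta g$. Hence $\delta_J\leq\sum_R\sigma(n,q_R)$.
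\end{proof}

For an inverse semigroup every $q_R$ is $1$, and $\sigma(n,1)=n$ gives Schein's theorem in the form~\cite[Corollary~2.11]{MS}. For a right zero semigroup we recover the result of~\cite{Easdown92,GM}, from which the idea of counting transversals is taken.

\section{Simple and $0$-simple semigroups}\label{s:rees}

We begin with a known remark, also made in~\cite{MS}.

\begin{Lemma}\label{l:zero}
If $S$ has a zero, then the zero acts as the empty map in every faithful action of degree $m(S)$.
\end{Lemma}
\begin{proof}
The set $\Omega0$ is invariant, so deleting it leaves a partial $S$-set. If $\alpha s$ is undefined or lies in $\Omega0$, then $\alpha s=\alpha0$. Hence the deletion preserves faithfulness.
\end{proof}

Let $S$ be a nontrivial Rees matrix semigroup $\mathscr M(G,A,B,C)$ or $\mathscr M^0(G,A,B,C)$, with product $(a,g,b)(a',g',b')=(a,gC_{ba'}g',b')$. No row or column of $C$ is zero. Multiplying a row on the left, or a column on the right, by an element of $G$ does not change the isomorphism type. We may therefore assume that left proportional rows are equal, that right proportional columns are equal, and that $C_{b_0a_0}=1$ for some $a_0,b_0$. Let $q_b$ be the number of rows equal to row $b$, and let $p$ be the largest number of mutually equal columns.

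For a $G$-set $X$, put $X^0=X\cup\{0\}$, with the convention that any product involving $0$ is $0$. Define
\[[x,b]=(xC_{ba})_{a\in A}\in(X^0)^A,\qquad P(X)=\{[x,b]\mid x\in X,\ b\in B\}.\]
By~\cite[Proposition~2.16]{MS}, $P(X)$ is the quotient by Green's congruence, written in coordinates. Put
\[w(X)=\min\Bigl\{\sum_{v\in P(X)}k_v\ \Bigm|\ k_v\in\mathbb Z_{\geq1},\ \prod_{x\in X}k_{[x,b]}\geq q_b\text{ for all }b\in B\Bigr\}.\]
We read $\lceil\log_rp\rceil$ as the least $j\geq0$ with $r^j\geq p$, and as $\infty$ if there is none.

\begin{Thm}\label{t:rees}
With $X$ ranging over the nonempty faithful $G$-sets,
\[m(S)=\min_X\bigl(w(X)+\lceil\log_{|X|+1}p\rceil\bigr).\]
If $S$ is simple, then also $\mu(S)=\min_X\bigl(w(X)+\lceil\log_{|X|}p\rceil\bigr)$.
\end{Thm}
\begin{proof}
Suppose that we are given a nonempty faithful $G$-set $X$, a set $\Omega$, and maps
\[\tau\colon X\times B\to\Omega,\qquad\pi\colon\Omega\to(X^0)^A\qquad\text{with}\quad\pi(\tau(x,b))=[x,b].\]
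Regard $\tau(0,b)$ as undefined, let the zero of $S$ (if any) act as the empty map, and put
\begin{equation}\label{eq:action}
\alpha(a,g,b)=\tau(\pi(\alpha)_ag,b).
\end{equation}
Applying $(a',g',b')$ to this point gives $\tau(\pi(\alpha)_agC_{ba'}g',b')$, so we have an action. For simple $S$, it is total exactly when $\pi(\Omega)\subseteq X^A$.

Every faithful action in which the zero (if any) acts as the empty map has this form. To see this, take $X=\Omega(a_0,1,b_0)$, which is a nonempty faithful set for the maximal subgroup $G$. Put $\tau(x,b)=x(a_0,1,b)$, and let $\pi(\alpha)_a$ be $\alpha(a,1,b_0)$, or $0$ if that is undefined. Then $\pi(\tau(x,b))=[x,b]$, and \eqref{eq:action} follows from $(a,g,b)=(a,1,b_0)(a_0,g,b_0)(a_0,1,b)$. By Lemma~\ref{l:zero}, it suffices to consider the actions \eqref{eq:action}.

We claim that such an action is faithful if and only if:
\begin{itemize}
\item[(i)] the maps $\tau(-,b)$ and $\tau(-,b')$ differ whenever $b\neq b'$ index equal rows;
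\item[(ii)] the maps $\pi(-)_a$ and $\pi(-)_{a'}$ differ whenever $a\neq a'$ index equal columns.
\end{itemize}
Necessity is clear from \eqref{eq:action}. For sufficiency, first note that $(a,g,b)$ is defined at $\tau(x,c)$ whenever $C_{ca}\neq0$, so it does not act as the empty map. Suppose that $(a,g,b)$ and $(a',g',b')$ act alike. Apply both to $\tau(x,c)$ and take the $d$-coordinate of $\pi$. As $X$ is nonempty and faithful, we obtain
\[C_{ca}\,g\,C_{bd}=C_{ca'}\,g'\,C_{b'd}\qquad(c\in B,\ d\in A).\]
Choose $c_0,d_0$ making the left side nonzero. Fixing $d=d_0$ shows that columns $a,a'$ are right proportional, and fixing $c=c_0$ shows that rows $b,b'$ are left proportional. So the columns are equal, the rows are equal, and $g=g'$. Acting on the points $\tau(x,c_0)$ now gives $\tau(-,b)=\tau(-,b')$, so $b=b'$ by (i). The map $\tau(-,b)$ is injective because $x\mapsto[x,b]$ is. Hence \eqref{eq:action} gives $\pi(-)_a=\pi(-)_{a'}$, and $a=a'$ by (ii). This proves the claim.

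Given a faithful action, put $k_v=|\pi^{-1}(v)|$ for $v\in P(X)$. Since $\tau(x,b)\in\pi^{-1}([x,b])$, condition (i) forces $\prod_xk_{[x,b]}\geq q_b$. Thus at least $w(X)$ points lie over $P(X)$. None of them distinguishes two equal columns. If $j$ other points remain, then (ii) forces $(|X|+1)^j\geq p$, and $|X|^j\geq p$ if the action is total. This proves the lower bounds.

Conversely, take numbers $k_v$ attaining $w(X)$ and place $k_v$ points over each $v\in P(X)$. There are then enough choices for $\tau(-,b)$ to satisfy (i). If $(|X|+1)^j\geq p$, assign to each $a\in A$ a word of length $j$ over $X^0$, using distinct words for equal columns. Add $j$ points $\alpha_1,\dots,\alpha_j$, and let $\pi(\alpha_i)_a$ be the $i$th letter of the word assigned to $a$. Then (ii) holds. For total actions, use words over $X$.
\end{proof}

If all entries of $C$ are $1$, then $w(X)=\sigma(|X|,|B|)$, and we recover the degrees of rectangular bands and rectangular groups from~\cite{CEF}, where the logarithmic term already appears. If $C=\left[\begin{smallmatrix}1&1\\1&g\end{smallmatrix}\right]$, the quantity minimized in the formula for $m(S)$ is $2|X|-|\mathrm{Fix}(g)|$ for $g\neq1$ and $|X|+2$ for $g=1$. These two cases are treated by different methods in~\cite{MS}.

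\section{On the minimal degree of an arbitrary semigroup}\label{s:general}

In algorithmic statements, a semigroup is given by its multiplication table. For groups, a direct search finds the minimal degree in time $|G|^{O(\log^2|G|)}$; see~\cite{LST}. The formulas above give the same bound.

\begin{Prop}\label{p:algorithm}
If $S$ is Rhodes semisimple, right generalized inverse or simple, then $m(S)$ can be computed in time $|S|^{O(\log^2|S|)}$. If $S$ is also aperiodic, polynomial time suffices.
\end{Prop}
\begin{proof}
Assume that $|S|>1$ and put $\ell=\lceil\log_2|S|\rceil$. Chains of subgroups in $S$ have length at most $\ell$. Hence every subgroup is generated by $\ell$ elements, and the sets with $O(\ell)$ orbits for a maximal subgroup can be listed in time $|S|^{O(\ell^2)}$. Likewise, a nonempty set on which a given subgroup acts faithfully has a nonempty union of at most $\ell$ orbits with the same property. This suffices to compute $d_J$ and $n_J$. In Theorem~\ref{t:rgi} only $n\leq|S|+1$ matters, since $\sigma(n,q)\geq n$. This settles the first two cases.

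Let $S$ be simple, and let $X$ and $(k_v)$ be optimal in Theorem~\ref{t:rees}. Choose a nonempty faithful union $X'$ of at most $\ell$ orbits of $X$. Then
\[|P(X')|+|X\setminus X'|+\sum_v(k_v-1)\leq m(S)\leq|P(X')|+3\ell.\]
The first inequality holds because $[x,b_0]$ has $a_0$-coordinate $x$. For the second, add $\ell$ fixed points to $X'$. Each contributes one vector; give these vectors weight $2$ and all others weight $1$, and note that the logarithmic term is at most $\ell$. It follows that $X$ has at most $4\ell$ orbits and that $\sum_v(k_v-1)\leq3\ell$. This leaves $|S|^{O(\ell^2)}$ possibilities.

In the aperiodic case, $d_J$ is attained by a one-point set and $n_J=1$. For aperiodic simple $S$ we have $w(X)=\sigma(|X|,|B|)$, and only $|X|\leq|S|+1$ matters.
\end{proof}

From now on $\Gamma=(V,E)$ is a simple graph with $N$ vertices, at least one edge, and chromatic number $\chi$. We write $L_2$ and $R_2$ for the two-element left and right zero semigroups, and $U$ for the two-element semilattice.

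A \emph{face} of $\Gamma$ is a subset of $V$ that is empty, a singleton or an edge. Let $B_\ell(\Gamma)$ be the set of $\{0,1\}$-valued functions whose domain is a face, with product $ab=a|_{\dom a\cap\dom b}$. It embeds in $(L_2^0)^V$, so it is a left normal band. Let $B_r(\Gamma)$ consist of the transformations $t_H\colon F\mapsto F\cap H$ and $c_H\colon F\mapsto H$ of the set of faces, where $H$ is a face. These act on each coordinate of $\{0,1\}^V$ as the identity or a constant. So $B_r(\Gamma)$ embeds in $(R_2^1)^V$ and is a right regular band. Define
\[c(\Gamma)=\min\bigl\{k+|\{uv\in E\mid\gamma(u)=\gamma(v)\}|\ \bigm|\ k\geq1,\ \gamma\colon V\to\{1,\dots,k\}\bigr\}.\]

\begin{Prop}\label{p:bands}
We have $m(B_\ell(\Gamma))=m(B_r(\Gamma))=N+c(\Gamma)$. Computing $m$ is NP-hard on each of these two families.
\end{Prop}
\begin{proof}
For a colouring $\gamma$ with classes $V_1,\dots,V_k$, let $n(\gamma)$ be $k$ plus the number of nonempty monochromatic faces. The minimum of $n(\gamma)$ is $N+c(\Gamma)$.

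The band $B_\ell(\Gamma)$ acts on the nonempty monochromatic faces together with new points $\omega_1,\dots,\omega_k$ by
\[Fa=F\cap\dom a,\qquad\omega_ia=a^{-1}(1)\cap V_i,\]
where an empty result means undefined. The singletons detect $\dom a$ and the $\omega_i$ detect $a^{-1}(1)$. So this action is faithful, of degree $n(\gamma)$.

Conversely, let $\Omega$ be a faithful partial $B_\ell(\Gamma)$-set of minimal degree. The zero acts as the empty map by Lemma~\ref{l:zero}. Write $v_0,v_1$ for the functions with domain $\{v\}$ and values $0,1$. For each $v$, choose $\omega_v\in\Omega$ with $\omega_vv_0\neq\omega_vv_1$, and choose $\eta(v)\in\{0,1\}$ such that $\omega_vv_{\eta(v)}$ is defined. Since $av_0=av_1$ for every $a$, no $\omega_v$ is in the image of any element. Consider the colouring $\gamma(v)=\omega_v$. For a nonempty face $F$ of colour $\omega$, the point $\alpha_F=\omega(\eta|_F)$ is defined, and $\alpha_Fv_0$ is defined exactly when $v\in F$. Thus the $\alpha_F$ differ from each other and from the colours, and $|\Omega|\geq n(\gamma)$.

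The band $B_r(\Gamma)$ acts on the $n(\gamma)$ pairs $(i,F)$, with $F\subseteq V_i$ a face, by $(i,F)t_H=(i,F\cap H)$ and $(i,F)c_H=(i,H\cap V_i)$. The maps $F\mapsto(i,F\cap V_i)$ are equivariant and jointly injective on the set of all faces, so this action is faithful.

Conversely, given a faithful partial $B_r(\Gamma)$-set $\Omega$, choose $\omega_v$ with $\omega_vc_{\{v\}}\neq\omega_vc_\emptyset$. The constants are $\mathscr R$-equivalent, so every $\omega_vc_F$ is defined. Put $\gamma(v)=\omega_vc_\emptyset$. Let $\beta$ be a colour and $F\subseteq\gamma^{-1}(\beta)$ a face, possibly empty. The point $\alpha=\beta c_F$ determines both $\beta=\alpha c_\emptyset$ and $F=\{v\in\gamma^{-1}(\beta)\mid\alpha t_{\{v\}}\neq\beta\}$. Hence again $|\Omega|\geq n(\gamma)$.

Finally, let $\Gamma'$ be the disjoint union of $N$ copies of $\Gamma$. A colouring of $\Gamma'$ with fewer than $\chi$ colours has at least $N\geq\chi$ monochromatic edges. So $c(\Gamma')=\chi$, which proves NP-hardness.
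\end{proof}

By the \emph{local structure} of a $\mathscr J$-class $J$ we mean the isomorphism type of the ideal $S^1JS^1$, equipped with the set of pairs of left and right translations induced on it by elements of $S$. The contribution of $J$ in Theorem~\ref{t:main} depends only on its local structure. No formula of this kind holds in general.

\begin{Cor}\label{c:nonlocal}
There is no function $\Phi$ of local structures such that $m(S)=\sum_J\Phi(J)$ for every left normal band $S$.
\end{Cor}
\begin{proof}
The $\mathscr J$-classes of $B_\ell(\Gamma)$ correspond to the faces $F$. The associated ideal consists of the functions with domain inside $F$, and an element $a$ translates it as $a|_{F\cap\dom a}$ does. So the local structure depends only on $|F|$, and $\sum_J\Phi(J)$ depends only on $|V|$ and $|E|$. But the path on four vertices gives degree $6$, while a triangle with an isolated vertex gives degree $7$.
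\end{proof}

To treat monoids that need not be regular, we use one more family. Let $T$ be a set consisting of $N$ copies of each edge, each copy given an orientation. The commutative semigroup $Z(\Gamma)$ has elements $0$, $z_v$ for $v\in V$, and $a_t,b_t,p_t,q_t,r_t$ for $t\in T$. Up to the order of the factors, its only nonzero products are
\[a_tp_t=a_tr_t=z_u,\qquad b_tq_t=b_tr_t=z_v\qquad(t\text{ oriented from $u$ to $v$}).\]
All products of three elements vanish, so the multiplication is associative.

\begin{Prop}\label{p:nilpotent}
We have $\chi\leq m(Z(\Gamma))-4|T|\leq1+\chi\lceil\log_2(N+1)\rceil$. Hence computing $m$ is NP-hard on the semigroups $Z(\Gamma)$.
\end{Prop}
\begin{proof}
Put $S=Z(\Gamma)$ and take a faithful action of minimal degree, so that $0$ acts as the empty map. For a point $\alpha$, let $D(\alpha)$ be the set of elements defined at $\alpha$. Choose $\omega_v$ with $z_v\in D(\omega_v)$. For $t$ oriented from $u$ to $v$, the values of $D$ at $\omega_up_t$, $\omega_vq_t$, $\omega_ua_t$ and $\omega_vb_t$ are
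\begin{equation}\label{eq:four}
\{a_t\},\qquad\{b_t\},\qquad\{p_t,r_t\},\qquad\{q_t,r_t\}.
\end{equation}
This gives $4|T|$ distinct points, none of which is an $\omega_v$. If $v\mapsto\omega_v$ is a proper colouring, there are at least $\chi$ further points. Otherwise $\omega_u=\omega_v$ for some edge $uv$. Its copies $t$ then give $N\geq\chi$ further points $\omega_ur_t$, since $D(\omega_ur_t)=\{a_t,b_t\}$. This proves the lower bound.

For the upper bound, number the vertices $1,\dots,N$ in binary and take an optimal proper colouring. For each colour and each binary position, form the set $I$ of vertices of that colour with a $1$ in that position. Now $S$ acts partially on the nonempty subsets of $S^1$ by $Y\cdot s=\{y\in S^1\mid sy\in Y\}$. Consider the invariant set generated by the nonempty sets $\{z_v\mid v\in I\}$. As each $I$ is independent, its other members are among $\{1\}$ and the sets \eqref{eq:four}. So its size obeys the stated bound. It separates $0$ and the elements $z_v$ from one another. Any other two distinct elements $s,s'$ satisfy $sy\neq s'y$ for some $y\in S$, and these products are among $0$ and the $z_v$. So the action is faithful.

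The degree thus determines $\chi$ within a factor $O(\log N)$, and Theorem~\ref{t:colouring}(2) gives NP-hardness.
\end{proof}

\begin{Thm}\label{t:dichotomy}
\leavevmode
\begin{enumerate}
\item Let $\mathbf V$ be a class of regular semigroups closed under finite direct products, homomorphic images and regular subsemigroups. If all its members are simple, or all are right generalized inverse, then $m$ is computable on $\mathbf V$ in time $|S|^{O(\log^2|S|)}$. Otherwise computing $m$ on $\mathbf V$ is NP-hard.
\item Let $\mathbf V$ be a pseudovariety of monoids. If all its members are semilattices of groups, then $m$ is computable on $\mathbf V$ within the same time bound. Otherwise computing $m$ on $\mathbf V$ is NP-hard.
\end{enumerate}
In both parts, NP-hardness already holds on the aperiodic members of $\mathbf V$.
\end{Thm}
\begin{proof}
The time bounds come from Proposition~\ref{p:algorithm}. In the remaining case of (1), Lemma~\ref{l:forbidden} shows that $\mathbf V$ contains $U$ and one of $L_2$, $R_2^1$. Since $L_2^0$ is a Rees quotient of $L_2\times U$, the class contains all the bands $B_\ell(\Gamma)$ or all the bands $B_r(\Gamma)$. Proposition~\ref{p:bands} applies.

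For (2), note that $m(S^1)=m(S)$ for every semigroup $S$: if $S$ is not a monoid, we may add the identity map to any faithful action. Suppose that $M\in\mathbf V$ is not a semilattice of groups.

If some $x\in M$ lies in no subgroup, then the submonoid generated by $x$ maps onto $\{1,a,0\}$, where $a^2=0$. Each $Z(\Gamma)^1$ is commutative and satisfies $y^2=y^3$, so it is a quotient of a direct power of this monoid. Proposition~\ref{p:nilpotent} applies.

Otherwise $M$ is a union of groups but is not inverse. It then has two distinct idempotents that are $\mathscr L$- or $\mathscr R$-equivalent, so $\mathbf V$ contains $L_2^1$ or $R_2^1$. As $L_2$ and $U$ are subsemigroups of $L_2^1$, the argument for (1) shows that $\mathbf V$ contains all $B_\ell(\Gamma)^1$ or all $B_r(\Gamma)^1$.
\end{proof}

In particular, on a variety of bands the degree is computable in polynomial time if the variety consists of rectangular bands or of right normal bands, and is NP-hard to compute in every other case.

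We turn to approximation. The construction adapts two ideas from automata theory: encoding colourings by unspecified transitions, as in Pfleeger~\cite{Pfleeger}, and taking a graph power before the reduction, as in Chalermsook, Laekhanukit and Nanongkai~\cite{CLN}.

Fix $k\geq1$. Let $T_k$ be the set of triples $t=(i,u,v)$ with $1\leq i\leq k$ and $uv\in E$, both orientations being included. Put
\[W=\{w_0,w_1\}\cup\{(x,t)\mid x\in V^k,\ t=(i,u,v)\in T_k,\ x_i\notin\{u,v\}\}\]
and $\Delta=V^k\sqcup W$. For $t=(i,u,v)$, let $f_t\colon\Delta\to\Delta$ fix $W$ pointwise and act on $V^k$ by
\[xf_t=\begin{cases}w_0,&\text{if }x_i=u,\\ w_1,&\text{if }x_i=v,\\ (x,t),&\text{otherwise.}\end{cases}\]
Let $S_k(\Gamma)$ consist of the maps $f_t$ and the constant maps $c_d$ with $d\in\Delta$. Since $f_tf_{t'}=f_t$, this is a band with two $\mathscr J$-classes. It acts faithfully and transitively on $\Delta$.

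\begin{Prop}\label{p:power}
The set $\Delta$ has a congruence with at most $\chi^k+2$ classes that separates $w_0$ from $w_1$. Moreover,
\[\Bigl(\frac{\chi}{1+\ln N}\Bigr)^k\leq m(S_k(\Gamma))\leq\mu(S_k(\Gamma))\leq\chi^k+k^2N^4.\]
\end{Prop}
\begin{proof}
Let $\gamma$ be a proper colouring with $\chi$ colours. Let $W_1$ consist of $w_1$ and those $(x,(i,u,v))\in W$ with $\gamma(x_i)=\gamma(v)$. For $t=(i,u,v)$ and $x\in V^k$, we have $xf_t\in W_1$ exactly when $\gamma(x_i)=\gamma(v)$. Hence $W_1$, $W\setminus W_1$ and the fibres of $x\mapsto(\gamma(x_1),\dots,\gamma(x_k))$ are the classes of a congruence $\theta_0$ as required.

For $t=(i,u,v)$ and $1\leq j\leq k$, define $\theta_{t,j}$ as follows. Partition $V^k$ according to $(x_i,x_j)$, partition the points $(x,t)$ according to $x_j$, and put the rest of $W$ in one class. This partition is respected by $f_t$. Every other $f_{t'}$ fixes $W$ and sends $V^k$ into the last class. So $\theta_{t,j}$ is a congruence with at most $N^2+N+1$ classes. Together, these congruences separate all pairs of points except $w_0,w_1$. Thus the disjoint union of $\Delta/\theta_0$ and all the $\Delta/\theta_{t,j}$ is faithful. Its size is at most
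\[\chi^k+2+k^2N(N-1)(N^2+N+1)\leq\chi^k+k^2N^4.\]

Now let $\Omega$ be any faithful partial $S_k(\Gamma)$-set, and choose $\omega$ with $\omega c_{w_0}\neq\omega c_{w_1}$. The constants are $\mathscr R$-equivalent, so $\varphi(x)=\omega c_x$ defines a map $V^k\to\Omega$. If $x_i$ and $y_i$ are adjacent, then applying $f_{(i,x_i,y_i)}$ shows that $\varphi(x)\neq\varphi(y)$. So each fibre of $\varphi$ lies in a product of $k$ independent sets. Weight $V$ as in Theorem~\ref{t:colouring}(1) and give $V^k$ the product weights. Each fibre has weight at most $1$, while the total weight is at least $(\chi/(1+\ln N))^k$. The lower bound follows.
\end{proof}

\begin{Thm}\label{t:approx}
For every $0<\varepsilon<1$, it is NP-hard to approximate $m(S)$ or $\mu(S)$ within a factor $|S|^{1-\varepsilon}$. This holds even for bands with two $\mathscr J$-classes and a faithful transitive action.
\end{Thm}
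\begin{proof}
Fix $k\geq24/\varepsilon$. The table of $S=S_k(\Gamma)$ can be built in polynomial time. For large $N$ we have $|S|\leq N^{k+3}$ and $\mu(S)\leq N^5\chi^k$. An approximation algorithm for either degree yields a number $y$ with $m(S)\leq y\leq|S|^{1-\varepsilon}\mu(S)$. By Proposition~\ref{p:power}, for large $N$,
\[\chi\leq(1+\ln N)\,y^{1/k}\leq(1+\ln N)N^{1-\varepsilon+8/k}\chi\leq N^{1-\varepsilon/2}\chi.\]
Now apply Theorem~\ref{t:colouring}(2).
\end{proof}

By Proposition~\ref{p:algorithm}, the degree of an aperiodic semigroup with trivial Rhodes radical is computable in polynomial time. Our last result shows that a single critical pair changes this. Thus, unless $\mathrm P=\mathrm{NP}$, the minimization over $\theta$ in Theorem~\ref{t:main} cannot be replaced by an efficient rule.

\begin{Thm}\label{t:onepair}
Computing $m(S)$ is NP-hard for regular aperiodic semigroups $S$ that have a faithful semisimple action and satisfy $|S/{\equiv_\GGM}|=|S|-1$.
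\end{Thm}
\begin{proof}
We may assume that $N\geq3$ and that $\Gamma$ has no isolated vertex. Take $k=1$ and write $S_1=S_1(\Gamma)$. Identifying $w_0$ with $w_1$ gives a quotient $Q$ of $\Delta$. Let $\bar s$ be the map induced on $Q$ by $s\in S_1^1$. The only distinct elements of $S_1$ that induce the same map are $c_{w_0}$ and $c_{w_1}$. Indeed, for a vertex $x$ off the edge of $t$, the map $\bar f_t$ is nonconstant and is the only $\bar f_{t'}$ sending $x$ to $(x,t)$.

Let $\mathscr D$ be the collection of nonempty fibres of the maps $\bar s$ with $s\in S_1^1$. It contains all singletons. For $D\in\mathscr D$ and $q\in Q$, let $\langle D,q\rangle$ be the partial map of $Q$ with domain $D$ and constant value $q$. Let $I$ consist of these maps and the empty map. Then $I$ is closed under composition, and under composition on either side with the maps $\bar s$. So the disjoint union $S=S_1\sqcup I$ is a semigroup with ideal $I$, in which $s\in S_1$ multiplies $I$ through $\bar s$. Its table can be built in polynomial time.

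For $q''\in D'$ we have $\langle D,q\rangle=\langle D,q''\rangle\langle D',q'\rangle\langle\{q'\},q\rangle$. Hence the $\mathscr J$-classes of $S$ form a chain
\[\{\emptyset\}<J_0=I\setminus\{\emptyset\}<J_1=\{c_d\mid d\in\Delta\}<J_2=\{f_t\mid t\in T_1\}.\]
Each contains an idempotent, and $S$ satisfies $y^2=y^3$. So $S$ is regular and aperiodic.

The product $\langle\{q\},q\rangle s\langle\{q'\},q'\rangle$ is nonempty exactly when $qs=q'$. Therefore $\equiv_{J_0}$ and $\equiv_{\RM,J_0}$ both equal the kernel of the action on $Q$. The congruence $\equiv_{J_1}$ separates $S_1$ from $I$. So the only distinct elements related by both $\equiv_{J_0}$ and $\equiv_{J_1}$ are $c_{w_0}$ and $c_{w_1}$, which form a critical pair. It follows that they are the only nontrivial class of $\equiv_\GGM$ and the only critical pair. It also follows that $\equiv_{<J_2}$ is trivial. Hence $\equiv_\RM$ is trivial, and the $\RM$-irreducible classes are $J_0$ and $J_1$.

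We have $R_{J_0}\cong Q$, and its Green's congruence is trivial because $\mathscr D$ contains the singletons. So $\delta_{J_0}=|Q|$. Since $R_{J_1}\cong\Delta$, with $I$ acting by empty maps, $\delta_{J_1}$ is the least index of a congruence on $\Delta$ separating $w_0$ from $w_1$. Such a congruence restricts to a proper colouring of $V$. It cannot relate a vertex to a point of $W$, because the maps $f_t$ fix that point and send the vertex to both $w_0$ and $w_1$. Its index is therefore at least $\chi+2$, and this value is attained by Proposition~\ref{p:power}. Theorem~\ref{t:main} now gives $m(S)=|Q|+\chi+2$.
\end{proof}

\appendix

\section{Background on semigroups and graph colouring}

We use Green's lemma and Rees's theorem in their standard forms; see~\cite[Appendix~A]{RS}. Finite semigroups are \emph{stable}: if $xy$ is $\mathscr J$-equivalent to $x$ then $xy\R x$, and if it is $\mathscr J$-equivalent to $y$ then $xy\eL y$. In any action by partial maps, $\mathscr R$-equivalent elements have the same domain and $\mathscr J$-equivalent elements have the same rank. The next lemma is standard, and we prove it in the form needed above.

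\begin{Lemma}\label{l:forbidden}
Let $S$ be regular. If $S$ is not simple, then it contains $U$. If $S$ is not right generalized inverse, then it contains $L_2$ or $R_2^1$.
\end{Lemma}
\begin{proof}
If the minimal ideal $K$ is proper, take an idempotent $e\notin K$ and an idempotent of $eKe$. They form a copy of $U$.

Suppose that $S$ contains neither $L_2$ nor $R_2^1$. Let $e,f$ be idempotents, let $x$ be an inverse of $ef$, and put $h=fxe$. Then $h^2=h=he=fh$, so $\{h,eh\}$ is a left zero semigroup and $eh=h$. Thus $ef=ehf=hf$, whence $fef=ef$. It follows that the idempotents form a band in which $ef\R fe$. For any idempotent $g$ we get $efg\R gef\R gfe\R feg$. Both $efg$ and $feg$ have $g$ as a two-sided identity. If they were distinct, they would form with $g$ a copy of $R_2^1$.
\end{proof}

Computing the chromatic number is NP-hard. We also use the following two results, the first in its linear programming dual form.

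\begin{Thm}\label{t:colouring}
\leavevmode
\begin{enumerate}
\item \textup{(Lov\'asz~\cite{Lovasz})} A graph with $N$ vertices and chromatic number $\chi$ has nonnegative vertex weights, of total at least $\chi/(1+\ln N)$, such that every independent set has weight at most $1$.
\item \textup{(Zuckerman~\cite{Zuckerman})} For every $\varepsilon>0$, it is NP-hard to approximate the chromatic number of an $N$-vertex graph within a factor $N^{1-\varepsilon}$.
\end{enumerate}
\end{Thm}

\end{document}
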